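\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[left=2.8cm,right=2.8cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dt}{\Delta t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

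\begin{document}
\title{Convergence of quadrature-based moment methods for the BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves the convergence of quadrature-based moment methods to the nonlinear BGK equation as the order $N$ of the moments tends to infinity. The results hold in every dimension, on every finite time interval, and for large and discontinuous data. The only property of the closure that is used is realizability. With a viscosity of size $N^{-1}\log N$, all realizable moment systems converge, at the rate $N^{-1}\log N$ for smooth data and $(N^{-1}\log N)^{1/2}$ for Riemann data. This viscosity is minimal up to the logarithm, and without it realizable solutions can have a wrong limit. The numerical viscosity of the Rusanov and kinetic upwind schemes is shown to be sufficient under explicit mesh conditions. For the inviscid systems, weak convergence is proved in the free-molecular case, and a necessary and sufficient condition for strong convergence is given in the collisional case.
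\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations describe gases, sprays and plasmas through a distribution function of position and velocity. For rarefied gases, the collisions are often modelled by the BGK relaxation \cite{BGK}. Even then the velocity variable is expensive to resolve. The method of moments \cite{Grad} removes it by evolving only the velocity moments up to some order $N$. The flux of the highest moments is not among the unknowns and has to be supplied by a closure.

Quadrature-based closures compute this flux from a nonnegative distribution with the given moments. The distribution is a sum of Dirac masses in the quadrature method of moments (QMOM) \cite{McGraw} and in its hyperbolic version (HyQMOM) \cite{FL}, and a sum of shifted kernels in the extended version (EQMOM) \cite{CFM,YLF}. The mathematical theory of these methods has concentrated on their structure at a fixed order. Huang, Li and Yong \cite{HLY} showed that the QMOM is not strongly hyperbolic, whereas the Gaussian EQMOM is strictly hyperbolic and satisfies the structural stability condition of \cite{Yong}. Zhang, Huang and Yong \cite{ZHY}, whose paper is our starting point, studied general kernels and determined the even kernels for which the two-node EQMOM has these properties. Both properties were proved for the HyQMOM in \cite{ZCHY}. Schemes that keep the moments realizable are analyzed in \cite{LF,ZCHY,FHW}.

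None of these properties says that a moment system approximates the kinetic equation from which it was derived. Fox and Laurent \cite{FL} observed decreasing errors in a Riemann problem with up to $41$ moments, but we know of no convergence theorem for a quadrature-based closure of the spatially inhomogeneous BGK equation. The convergence results in \cite{SZ,BBJ,SGT} concern linear closures or linear equations. (A recent study of convergence by Pichard is mentioned in \cite{OHT}; we have not had access to it.) For nonlinear problems convergence cannot be taken for granted, since Grad's expansion may diverge when the temperature varies strongly \cite{CT}. The quadrature methods present a further difficulty: their reconstructions are typically singular measures, and no convex entropy is available to control them.

The aim of this paper is to prove convergence. We show that realizability can take the place of an entropy, provided that spatial oscillations below a certain scale are damped, and we determine how much damping is needed. With a viscosity $\eps$ of size at least $N^{-1}\log N$, \emph{every} realizable closure converges, for data of any size and in any dimension. The closure does not even have to be hyperbolic. A viscosity of size $N^{-1}$ is not enough. In computations the damping is provided by the mesh, and we prove the convergence of two standard fully discrete schemes. One of them uses the kinetic flux of \cite{ZCHY}.

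The mechanism is the following. A closure acts on moments of order $N$, that is, on oscillations in velocity of frequency at least $c\sqrt N$. Realizability bounds the size of these oscillations, whatever the closure. At the spatial wave number $k$, transport needs a time of order $\sqrt N/|k|$ to bring them back to the low moments. Up to a fixed time this is possible only if $|k|\gtrsim\sqrt N$, and then the viscosity damps them on the way by a factor $e^{-c\eps N}$.

Several ingredients are classical. The comparison of characteristic functions through finitely many moments comes from probability theory. The weighted bounds for the BGK equation are due to Perthame and Pulvirenti \cite{PP}, and were used for numerical schemes in \cite{RY}. The size $1/N$ of the viscosity recalls Tadmor's spectral viscosity for conservation laws \cite{Tadmor}. Our counterexamples are modelled on the plasma echo \cite{GOM} and use the polynomial reproduction of Strang and Fix \cite{SF}.

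Section \ref{sec:pre} states the results. Section \ref{sec:kin} collects estimates at the kinetic level. The moment systems are treated in Section \ref{sec:sys} and the schemes in Section \ref{sec:sch}. Section \ref{sec:sharp} contains the counterexamples. The results are applied to specific closures in Section \ref{sec:ex}, and Section \ref{sec:con} concludes the paper.

\section{Preliminaries and main results}\label{sec:pre}

We consider the BGK equation for $f=f(t,x,\xi)$ with $0\le t\le T$, $x\in\T^d=\R^d/\mathbb Z^d$ and $\xi\in\R^d$:
\begin{equation}\label{eq:bgk}
 \partial_tf+\xi\cdot\nabla_xf=\frac1\tau\big(G(u_f)-f\big),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $0<\tau\le\infty$. We write $\la\vp,g\ra$ for the integral of $\vp(\xi)$ against a function or measure $g$, and set
\[
 \psi=(1,\xi,|\xi|^2),\qquad u_g=\la\psi,g\ra=\big(\rho,\rho U,\rho(|U|^2+d\theta)\big),\qquad
 G(u)=\frac{\rho}{(2\pi\theta)^{d/2}}\exp\Big(-\frac{|\xi-U|^2}{2\theta}\Big).
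\]
The vectors $u$ with $\rho,\theta>0$ form an open convex cone $\cU$. If $\theta=0$ or $\rho=0$, then $G(u)$ means $\rho\delta_U$ or $0$.

Throughout the paper the initial datum satisfies, for some $A\ge1$,
\begin{equation}\label{eq:H}
 A^{-1}\one_{|\xi|\le1/A}\le f_0(x,\xi)\le Ae^{-|\xi|^2/A}.
\end{equation}
Then \eqref{eq:bgk} has a unique mild solution $f$ for which $u_f$ stays in a compact subset of $\cU$ (see \cite{PP} or Lemma \ref{lem:exist}). With $\delta_zw=w(\cdot+z)-w$, the regularity of $f_0$ is measured by
\[
 \omega(r)=r+\int_{\R^d}e^{|\xi|^2/(2A)}\sup_{|z|\le r}\|\delta_zf_0(\cdot,\xi)\|_{L^1(\T^d)}\,d\xi ,
\]
which tends to zero with $r$. We call $f_0$ \emph{smooth} if $|\partial_x^\alpha f_0|\le Ae^{-|\xi|^2/A}$ for $|\alpha|\le2$. A local Maxwellian whose parameters are of bounded variation and range in a compact subset of $\cU$ satisfies \eqref{eq:H} with $\omega(r)=O(r)$. This includes Riemann data with arbitrary ratios of density and temperature.

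\subsection{Realizable moment systems}

Let $\cP_N$ be the space of polynomials in $\xi$ of degree at most $N$. A \emph{moment vector of order $N$} is a linear functional $M$ on $\cP_N$. It is \emph{realizable} if $M(\vp)=\la\vp,g\ra$ for some nonnegative measure $g$, and \emph{$B$-realizable} if $g$ can be chosen with support in the set $B$. We identify functions of $\xi$ with their moment vectors. The moment system with viscosity $\eps\ge0$ reads
\begin{equation}\label{eq:sys}
 \partial_tM(\vp)+\nabla_x\cdot M(\xi\vp)=\eps\Delta_xM(\vp)+\frac1\tau\big(\la\vp,G(u)\ra-M(\vp)\big),\qquad u=M(\psi),
\end{equation}
for $\vp\in\cP_N$. A \emph{closure} extends $M$ to $\cP_{N+1}$, so that the flux is defined when $\deg\vp=N$.

By a \emph{realizable solution} of order $N$ we mean a bounded measurable function $M(t,x)$ with realizable values, which satisfies \eqref{eq:sys} in the sense of distributions for all $\vp\in\cP_{N-1}$, with the moments of $f_0$ as initial values. The bound may depend on $N$. The moments of order at most $N-1$ are taken weakly continuous in $t$. The closure does not appear in this definition. Thus any bounded weak solution of \eqref{eq:sys} with realizable values qualifies, for any closure, and no entropy condition is imposed.

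\subsection{Finite volume schemes}\label{sec:schemes}

Divide $\T^d$ into cubes of side $h$, let $g_0$ be the cell average of $f_0$, and let
\[
 B=[-R,R]^d,\qquad R=K\sqrt N ,
\]
where $K$ is a constant. For $\xi\in B$ define
\[
 (Sw)(x,\xi)=\sum_{j\in\{0,\pm e_1,\dots,\pm e_d\}}c_j(\xi)\,w(x-hj,\xi),\qquad c_0=1-\sum_{j\ne0}c_j ,
\]
with one of the following two choices:
\begin{align}
 \text{Rusanov flux:}\qquad&c_{\pm e_i}=\dt\Big(\frac{\eps}{h^2}\pm\frac{\xi_i}{2h}\Big),&&hR\le2\eps\le2,\quad 4d\eps\dt\le h^2;\tag{R}\\
 \text{kinetic upwind flux:}\qquad&c_{\pm e_i}=\frac{\dt}{h}\max\{\pm\xi_i,0\},&&N^{-2}\le\dt\le\frac{h}{dR}.\tag{U}
\end{align}
In both cases all $c_j$ are nonnegative on $B$. The usual Rusanov flux with speed $R$ is the case $\eps=hR/2$. In case (U) we put $\eps=h$.

Let $\sigma^0=\one_Bg_0$. One may also take $\sigma^0=g_0$ if its moments up to order $N$ are $B$-realizable. The scheme starts from the moment vector $M^0$ of $\sigma^0$. With $\beta=e^{-\dt/\tau}$ and $u^p=M^p(\psi)$, one step consists of two parts.
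\begin{enumerate}
\item In each cell, choose a nonnegative measure $f^p$ supported in $B$ whose moments up to order $N$ are those of $\beta M^p+(1-\beta)G(u^p)$.
\item Set $M^{p+1}(\vp)=\la\vp,Sf^p\ra$ for $\vp\in\cP_N$.
\end{enumerate}
The choice of $f^p$ is the closure, and it is left completely free. The restriction to $B$ is the usual CFL condition on the quadrature nodes. We shall prove that it can always be met, and Section \ref{sec:ex} explains how.

\subsection{Main results}

The constants $c,C,L$ depend only on $d,A,T,\tau$ and, for the schemes, on $K$. The constant $C_\vp$ depends also on a fixed polynomial $\vp$, which is always assumed to have degree at most $N/5$. No constant depends on $N$, $\eps$, the mesh or the closure. Norms are taken in $x\in\T^d$.

\begin{theorem}[Convergence]\label{thm:main}
There is $L$ such that, if $N\ge L$ and $LN^{-1}\log N\le\eps\le1$, every realizable solution of order $N$ satisfies
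\[
 \sup_{0\le t\le T}\big\|M(t)(\vp)-\la\vp,f(t)\ra\big\|_{L^1}\le C_\vp\,\omega(\sqrt\eps).
\]
If $f_0$ is smooth, this holds in $L^\infty$ with $\omega(\sqrt\eps)$ replaced by $\eps$.
\end{theorem}

The smallest admissible viscosity gives the errors $O(N^{-1}\log N)$ for smooth data and $O((N^{-1}\log N)^{1/2})$ for Riemann data. The next result needs no assumption on the existence of solutions.

\begin{theorem}[Convergence of the schemes]\label{thm:sch}
There is $K_0=K_0(d,A,T,\tau)$ and, for each $K\ge K_0$, a constant $L$ with the following property. Let $N\ge L$, and assume
\[
 \eps N\ge L\log(1/h)\quad\text{in case \rm(R)},\qquad h\ge L(N^{-1}\log N)^{1/2}\quad\text{in case \rm(U)}.
\]
Then a measure $f^p$ as required exists at each step up to time $T$, whatever the earlier choices, and for $p\dt\le T$
\[
 \big\|M^p(\vp)-\la\vp,f(p\dt)\ra\big\|_{L^1}\le C_\vp
 \begin{cases}\omega(\sqrt\eps)&\text{in case \rm(R)},\\[2pt] \omega(\sqrt h)+h^{-1}(N^{-1}\log N)^{1/2}&\text{in case \rm(U)}.\end{cases}
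\]
If $f_0$ is smooth, this holds in $L^\infty$ with $\omega(\sqrt\eps)$ and $\omega(\sqrt h)$ replaced by $\eps$ and $h$.
\end{theorem}

For example, the usual Rusanov scheme attains the rates of Theorem \ref{thm:main} when $h$ is a large multiple of $N^{-3/2}\log N$. The schemes also produce solutions of the viscous systems.

\begin{proposition}[Existence]\label{prop:ex}
Let $N,\eps$ be as in Theorem \ref{thm:main}, let $K\ge K_0$, and let $\cC$ be the closed cone of $B$-realizable moment vectors of order $N$. Suppose that a closure maps $\cC$ continuously to $B$-realizable vectors of order $N+1$, and that the moments of $f_0(x,\cdot)$ belong to $\cC$. Then the system \eqref{eq:sys} with this closure has a bounded weak solution on $[0,T]$ with values in $\cC$.
\end{proposition}

We turn to $\eps=0$. A hat denotes the Fourier coefficient in $x$ at $k\in2\pi\mathbb Z^d$.

\begin{theorem}[Inviscid systems]\label{thm:inv}
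Let $M$ be a realizable solution of order $N\ge L$ with $\eps=0$.

(i). If $\tau=\infty$, then $|\widehat M(t,k)(\vp)-\la\vp,\hat f(t,k)\ra|\le C_\vp e^{-N/4}$ for $t\le T$ and $|k|\le c\sqrt N$.

(ii). Suppose that $u=M(\psi)$ takes values in a compact subset of $\cU$, on which the constants may now depend. Then
\[
 E_N=\int_0^T\|u-u_f\|_{L^1}dt\qquad\text{and}\qquad O_N=\int_0^T\sup_{|z|\le N^{-1/2}}\|\delta_zu\|_{L^1}dt
\]
satisfy $E_N\le C\big(O_N+\omega(N^{-1/2})\big)$ and $O_N\le C\big(E_N+\omega(N^{-1/2})\big)$.
\end{theorem}

So a sequence of solutions with values of $u$ in a fixed compact subset of $\cU$ converges if and only if $O_N\to0$. It is enough that the total variation of $u$ be $o(\sqrt N)$. Finally, the viscosity in Theorem \ref{thm:main} cannot be essentially reduced.

\begin{theorem}[Sharpness]\label{thm:sharp}
(i). Let $f_0$ be the Maxwellian with $(\rho,U,\theta)=(1,0,1)$, so that $f\equiv f_0$. For all large $N$ and all $\eps\in[0,1]$ there is a realizable solution with
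\[
 \|M(T)(1)-1\|_{L^1}\ge ce^{-C\eps N}-CN^{-1/4}.
\]

(ii). Let $d=1$, $\tau<\infty$ and $\eps=0$. There are a smooth datum $f_0=f_0(\xi)$, a time $t_0>0$ and, for all large $N$, a realizable solution such that
\[
 \int_{\T}\big(\la\xi^4,f(t)\ra-M(t)(\xi^4)\big)\,dx\ge ct-C2^{-N}\qquad\text{for }0\le t\le t_0 .
\]
\end{theorem}

\begin{remark}\label{rem:limits}
By (i), Theorem \ref{thm:main} fails if $\eps N$ stays bounded. By (ii), even weak convergence can fail without viscosity. These statements concern the class of all realizable solutions, and the counterexamples are not claimed to solve the system of any particular closure. We do not decide whether $O_N\to0$ for the admissible solutions of, say, the inviscid HyQMOM system.
\end{remark}

\section{Kinetic estimates}\label{sec:kin}

We treat the continuous and the discrete problems together. In the \emph{continuous model} we set
\[
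 [t]=t,\qquad P_t=e^{t(\eps\Delta_x-\xi\cdot\nabla_x)},\qquad B=\R^d,\qquad g_0=f_0 .
\]
In the \emph{discrete models} (R) and (U) we set $[t]=\dt\lfloor t/\dt\rfloor$ and $P_{p\dt}=S^p$, with $B$ and $g_0$ as in Section \ref{sec:schemes} and $R\ge1$. The operator $S$ averages over a random step with mean $\dt\,\xi$ and mean square at most $2d\eps\dt(1+|\xi|)$. Hence, in every model and for $\xi\in B$,
\begin{equation}\label{eq:walk}
 (P_tw)(x,\xi)=\mathbb E\,w(x-t\xi-Y,\xi),\qquad\mathbb EY=0,\qquad\mathbb E|Y|^2\le2d\eps t(1+|\xi|),
\end{equation}
with a random vector $Y$ whose law does not depend on $x$. For a function $v(t,x)$ with values in $\cU$, put
\begin{equation}\label{eq:Phi}
 \Phi[v](t)=\one_B\Big(e^{-[t]/\tau}P_{[t]}g_0+\frac1\tau\int_0^{[t]}e^{-([t]-s)/\tau}P_{[t]-[s]}G\big(v([s])\big)\,ds\Big).
\end{equation}
In the discrete models, $w^p=\Phi[v](p\dt)$ solves $w^{p+1}=S\big(\beta w^p+(1-\beta)\one_BG(v(p\dt))\big)$. In the continuous model with $\eps=0$, the equation $g=\Phi[u_g]$ is the mild form of \eqref{eq:bgk}.

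The first lemma follows \cite{PP}. We include the proof because its constants must be the same in all models.

\begin{lemma}\label{lem:exist}
There is a compact convex set $\cK\subset\cU$, depending only on $d,A,T,\tau$, such that in every model the equation $g=\Phi[u_g]$ has a solution with $u_g\in\cK$. It is the only solution for which $u_g$ stays in a compact subset of $\cU$.
\end{lemma}

\begin{proof}
Let $\|g\|_*=\operatorname{ess\,sup}(1+|\xi|)^{d+3}|g|$. We claim that $\|G(u_g)\|_*\le C_*\|g\|_*$ for $g=g(\xi)\ge0$, with $C_*=C_*(d)$. It suffices to show
\begin{equation}\label{eq:PP}
 \rho\theta^{-d/2}(1+|U|+\sqrt\theta)^{d+3}\le C\|g\|_* .
\end{equation}
By Chebyshev's inequality, at least half of the mass of $g$ lies in the ball $|\xi-U|\le r=\sqrt{2d\theta}$. If $2r\le1+|U|$, then $1+|\xi|\ge c(1+|U|+\sqrt\theta)$ on this ball, and \eqref{eq:PP} follows. Otherwise $1+|U|\le C\sqrt\theta$, and \eqref{eq:PP} follows from
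\[
 d\rho\theta\le\la|\xi|^2,g\ra\le\tfrac12\rho\theta+\int_{|\xi|^2>\theta/2}|\xi|^2g\,d\xi\le\tfrac12\rho\theta+C\|g\|_*\theta^{-1/2}.
\]

Let $g^{(0)}$ be the first term in \eqref{eq:Phi}, and $g^{(n+1)}=\Phi[u_{g^{(n)}}]$. By \eqref{eq:H}, \eqref{eq:walk} and induction,
\[
 g_-:=e^{-T/\tau}A^{-1}\one_{|\xi|\le1/A}\le g^{(n)}(t)\le A'e^{C_*t/\tau}(1+|\xi|)^{-d-3},\qquad A'=\|Ae^{-|\xi|^2/A}\|_* .
\]
Let $\cK$ be the closure of the set of all $u_g$ with $g=g(\xi)$ between these bounds at $t=T$. It is compact and convex, and it lies in $u_{g_-}+\overline\cU\subset\cU$. On compact convex subsets of $\cU$ the map $G$ is Lipschitz with a Gaussian weight in $\xi$. So the iterates converge by Picard's estimate, and uniqueness follows from Gronwall's lemma.
\end{proof}

Fix $\eta>0$ such that the closed $\eta$-neighbourhood $\cK'$ of $\cK$ lies in $\cU$. Fix $b\in(0,1/A]$ such that $G$ and its first two derivatives in $u$ are bounded by $Ce^{-b|\xi|^2}$ on $\cK'$. For $v,v'$ with values in $\cK'$ and $X=L^1$ or $L^\infty$, we get from \eqref{eq:walk}
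\begin{equation}\label{eq:lip}
 0\le\Phi[v]\le Ce^{-b|\xi|^2},\qquad
 \big\|\la\vp,\Phi[v](t)-\Phi[v'](t)\ra\big\|_X\le C_\vp\int_0^{[t]}\big\|(v-v')([s])\big\|_X\,ds .
\end{equation}

\begin{lemma}\label{lem:cons}
We have $\|\delta_zu_f(t)\|_{L^1}\le C\omega(|z|)$. Let $0<\eps\le1$, and assume in the discrete models that $h$, $\dt$ and $R^{-2}$ are at most $2\eps$. Then the solution $g$ of Lemma \ref{lem:exist} satisfies
\[
 \|\la\vp,g(t)-f([t])\ra\|_{L^1}\le C_\vp\,\omega(\sqrt\eps).
\]
If $f_0$ is smooth, this holds in $L^\infty$ with $\omega(\sqrt\eps)$ replaced by $\eps$.
\end{lemma}

\begin{proof}
Applying $\delta_z$ to the mild form of \eqref{eq:bgk} and using Gronwall's lemma gives the first assertion. Consequently
\[
 \Omega(r,\xi)=\sup_{t\le T,\ |z|\le r}\big(\|\delta_zf(t,\cdot,\xi)\|_{L^1}+\|\delta_zG(u_f(t))(\xi)\|_{L^1}\big)
\]
satisfies $\int e^{b|\xi|^2/2}\Omega(r,\xi)\,d\xi\le C\omega(r)$. Both $\Omega$ and $\omega$ are increasing and subadditive in $r$, so that $\Omega(\lambda r,\xi)\le(1+\lambda)\Omega(r,\xi)$, and likewise for $\omega$. Since $f(t+s,x,\xi)=f(t,x-s\xi,\xi)+O(se^{-b|\xi|^2})$, we also have $\|u_f(t+s)-u_f(t)\|_{L^1}\le C\omega(s)$.

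One passes from the mild formula for $f([t])$ to $\Phi[u_f](t)$ by four changes. We list them with their cost in $L^1$ after integration against $\vp$.
\begin{itemize}
\item The cut-off $\one_B$ costs $C_\vp e^{-bR^2/2}\le C_\vp\eps$.
\item Additional translations by $Y$ or $Y+(s-[s])\xi$ have mean length at most $C\sqrt\eps(1+|\xi|)$ and cost $C_\vp\omega(\sqrt\eps)$.
\item Replacing $f_0$ by $g_0$ costs $C_\vp\omega(h)$.
\item Replacing $u_f(s)$ by $u_f([s])$ costs $C_\vp\omega(\dt)$.
\end{itemize}
Thus $\|\la\vp,\Phi[u_f](t)-f([t])\ra\|_{L^1}\le C_\vp\omega(\sqrt\eps)$. As $g-\Phi[u_f]=\Phi[u_g]-\Phi[u_f]$, the estimate follows from \eqref{eq:lip} and Gronwall's lemma, first for $\psi$ and then for $\vp$.

If $f_0$ is smooth, we apply Gronwall's lemma in $L^\infty$ to $\delta_zu_f$ and $\delta_z^2u_f$, using
\[
 \|\delta_z^2G(u_f)\|_{L^\infty}\le Ce^{-b|\xi|^2}\big(\|\delta^2_zu_f\|_{L^\infty}+\|\delta_zu_f\|_{L^\infty}^2\big).
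\]
This shows that $u_f$ is bounded in $W^{2,\infty}(\T^d)$, and hence Lipschitz in $t$. By Taylor's formula and $\mathbb EY=0$, the translation by $Y$ now costs $O(\eps)$ in $L^\infty$. The other changes cost $O(h+\dt+R^{-2})=O(\eps)$.
\end{proof}

\section{Convergence of the moment systems}\label{sec:sys}

\subsection{The closure error}

Let $N\ge8d+8$ and fix an even integer $m\in[N/4,N/2]$. Set
\[
 R_0=\Big(\frac{e^3N}{b}\Big)^{1/2},\qquad\gamma=\frac{\sqrt N}{4R_0}=\frac{\sqrt b}{4e^{3/2}},\qquad
 Z(\xi)=\frac{(\gamma\sqrt N|\xi|)^m}{m!}+e^{N/4}\Big(\frac{|\xi|}{R_0}\Big)^m .
\]
Given $\vp$, choose $\Psi=C_\vp(1+|\xi|^2)^{\deg\vp}\ge|\vp|$. Then $\Psi Z$ is a polynomial in $\cP_{N-1}$. From $|\xi|^me^{-b|\xi|^2/2}\le(m/(eb))^{m/2}$ and $m!\ge(m/e)^m$ we obtain
\begin{equation}\label{eq:Z}
 \int_{\R^d}\Psi Ze^{-b|\xi|^2}d\xi\le C_\vp\Big[\Big(\frac{N}{16e^2m}\Big)^{m/2}+e^{N/4}\Big(\frac{m}{e^4N}\Big)^{m/2}\Big]\le C_\vp e^{-N/4}.
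\end{equation}

The next proposition is the key estimate. It compares a realizable solution with the solution of the \emph{linear} kinetic equation that has the same Maxwellian as source.

\begin{proposition}\label{prop:key}
Let $M$ be a realizable solution with $0\le\eps\le1$, and suppose that $u=M(\psi)\in\cK'$ for $t<t_1\le T$. (If $\tau=\infty$, this assumption is not needed.) Let $D=M-\Phi[u]$ in the continuous model. Then for $t\le t_1$
\begin{align}
 |\widehat D(t,k)(\vp)|&\le C_\vp e^{-N/4}&&\text{if }|k|\le\gamma\sqrt N/T,\label{eq:low}\\
 \|D(t)(\vp)\|_{L^\infty}&\le C_\vp N^de^{-c\eps N}&&\text{if }\eps N\ge1.\label{eq:sup}
\end{align}
\end{proposition}

\begin{proof}
The sources cancel in the equation for $D$. With $\lambda=\eps|k|^2+1/\tau$ and complex $\chi\in\cP_{N-1}$,
\begin{equation}\label{eq:ode}
 \frac{d}{dt}\widehat D(t,k)(\chi)=-\widehat D(t,k)\big((ik\cdot\xi+\lambda)\chi\big),\qquad\widehat D(0,k)=0 .
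\end{equation}
In particular $\widehat D(t,0)=0$ on $\cP_{N-1}$. Suppose that $\chi,\chi'\in\cP_{N-1}$ and $|\chi|\le\chi'$ on $\R^d$. By realizability, $|M(\chi)|\le M(\chi')$. Together with \eqref{eq:lip}, this gives for all $k$
\begin{equation}\label{eq:star}
 |\widehat D(t,k)(\chi)|\le\int_{\T^d}\big(M(\chi')+\la\chi',\Phi[u]\ra\big)dx=2\int_{\T^d}\la\chi',\Phi[u]\ra\,dx\le C\int_{\R^d}\chi'e^{-b|\xi|^2}d\xi .
\end{equation}
This is the only place where realizability is used.

Fix $k\ne0$ and drop it from the notation. Put $s_k=\gamma\sqrt N/|k|$, $\bar s=\min\{t,s_k\}$ and $e_m(z)=\sum_{j<m}z^j/j!$. We differentiate $e^{-\lambda s}\widehat D(t-s)\big(\vp\,e_m(-isk\cdot\xi)\big)$ in $s$ by means of \eqref{eq:ode}. All terms but one cancel, and we find
\begin{equation}\label{eq:duh}
 \widehat D(t)(\vp)=e^{-\lambda\bar s}\widehat D(t-\bar s)\big(\vp\,e_m(-i\bar sk\cdot\xi)\big)
 +\int_0^{\bar s}e^{-\lambda s}\,\widehat D(t-s)\big(\vp\,(-ik\cdot\xi)^m\big)\frac{s^{m-1}}{(m-1)!}\,ds .
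\end{equation}
Since $|k\cdot\xi|^m\le m!\,s_k^{-m}Z$, the integral is bounded, by \eqref{eq:star} and \eqref{eq:Z}, by
\[
 C_\vp e^{-N/4}\int_0^{s_k}e^{-\eps|k|^2s}\,\frac{ms^{m-1}}{s_k^m}\,ds\le C_\vp e^{-N/4}\min\big\{1,(\gamma\eps\sqrt N|k|)^{-d-1}\big\}.
\]
For the second bound we used $e^{-y}\le(d+1)!\,y^{-d-1}$ and $m\ge2d+2$.

The first term in \eqref{eq:duh} vanishes if $\bar s=t$. This is the case when $|k|\le\gamma\sqrt N/T$, and \eqref{eq:low} follows. If $\bar s=s_k$, we use $|e_m(iy)|\le1+|y|^m/m!$ for real $y$. Then the test polynomial is bounded by $\Psi(1+Z)$, and the first term is at most $C_\vp e^{-\gamma\eps\sqrt N|k|}$.

If $\eps N\ge1$, then $\eps\sqrt N\ge N^{-1/2}$, and
\[
 \sum_{|k|>\gamma\sqrt N/T}e^{-\gamma\eps\sqrt N|k|}\le e^{-\gamma^2\eps N/(2T)}\sum_ke^{-\gamma|k|/(2\sqrt N)}\le CN^{d/2}e^{-\gamma^2\eps N/(2T)} .
\]
The integral terms sum to at most $C_\vp N^{(d+1)/2}e^{-N/4}$. This proves \eqref{eq:sup} with $c=\min\{1/4,\gamma^2/(2T)\}$.
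\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}\label{sec:pfmain}

Let $g$ be the solution of Lemma \ref{lem:exist} in the continuous model with viscosity $\eps$. The difference $u-u_g$ vanishes at $t=0$ and solves a heat equation whose right-hand side is the divergence of a bounded function. The gradient of the heat kernel has $L^1$ norm $O(t^{-1/2})$. Hence $u-u_g$ is continuous in $t$ with values in $L^\infty$.

Let $t_1\le T$ be the largest time such that $\|u-u_g\|_{L^\infty}\le\eta$ on $[0,t_1]$. On this interval $u\in\cK'$ and
\[
 M-g=D+\Phi[u]-\Phi[u_g].
\]
We use \eqref{eq:sup}, \eqref{eq:lip} and Gronwall's lemma, first for $\psi$ and then for $\vp$, to get
\begin{equation}\label{eq:expclose}
 \|M(t)(\vp)-\la\vp,g(t)\ra\|_{L^\infty}\le C_\vp N^de^{-c\eps N}\qquad\text{for }t\le t_1 .
\end{equation}
If $cL\ge d+1$, the right-hand side is at most $C_\vp/N$. For large $L$ this gives $\|u-u_g\|_{L^\infty}\le\eta/2$ on $[0,t_1]$, and therefore $t_1=T$. Since $1/N\le\eps\le\omega(\sqrt\eps)$, Lemma \ref{lem:cons} completes the proof. \qed

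\begin{remark}
By \eqref{eq:expclose}, the moments of a fixed order computed with any two closures differ by $O(N^de^{-c\eps N})$.
\end{remark}

\subsection{A proof of Theorem \ref{thm:inv}}

If $\tau=\infty$, then $\Phi[u]=f$, and (i) is \eqref{eq:low}.

For (ii), we enlarge $\cK'$ to a compact convex subset of $\cU$ that contains the values of $u$, and decrease $b$ accordingly. Take a Schwartz function $J$ on $\R^d$ with integral $1$ whose Fourier transform is supported in $|k|\le\gamma/T$. Set $J_N(x)=N^{d/2}J(\sqrt Nx)$, and write
\[
 u-u_f=(u-J_N*u)+(J_N*u_f-u_f)+J_N*D(\psi)+J_N*\la\psi,\Phi[u]-\Phi[u_f]\ra .
\]
In $L^1$, the first term is at most $C\sup_{|z|\le N^{-1/2}}\|\delta_zu\|_{L^1}$, by subadditivity. The second is at most $C\omega(N^{-1/2})$, by Lemma \ref{lem:cons}. The third is at most $CN^{d/2}e^{-N/4}\le C\omega(N^{-1/2})$, by \eqref{eq:low}. The last is at most $C\int_0^t\|u-u_f\|_{L^1}ds$, by \eqref{eq:lip}. Integration in $t$ and Gronwall's lemma give the bound for $E_N$. The bound for $O_N$ follows from $\|\delta_zu\|_{L^1}\le2\|u-u_f\|_{L^1}+\|\delta_zu_f\|_{L^1}$. \qed

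\section{Convergence of the schemes}\label{sec:sch}

The tensor Gauss--Hermite rule with $N$ nodes in each direction reproduces the moments of $G(u)$ up to order $N$. Its weights are positive and its nodes satisfy $|\xi_i-U_i|\le2\sqrt{N\theta}$. We can therefore choose $K_0\ge2$ such that $R\ge R_0$ and $G(u)$ is $B$-realizable for all $u\in\cK'$. If $M^p$ is $B$-realizable and $u^p\in\cK'$, it follows that $f^p$ exists. Then $M^{p+1}$ is again $B$-realizable, being represented by $\sigma^{p+1}=Sf^p$.

The discrete counterpart of Proposition \ref{prop:key} is the following.

\begin{proposition}\label{prop:keyd}
Under the assumptions of Theorem \ref{thm:sch}, let $p\dt\le T$ and $u^l\in\cK'$ for $l<p$. Let $D^l=M^l-\Phi[u](l\dt)$, where $u(l\dt)=u^l$. Then
\[
 \|D^p(\vp)\|_{L^\infty}\le C_\vp\begin{cases}h^{-d}e^{-c\eps N}&\text{in case \rm(R)},\\[2pt] h^{-1}(N^{-1}\log N)^{1/2}&\text{in case \rm(U)},\end{cases}
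\]
where the constants do not depend on $L\ge8d+8$.
\end{proposition}

\subsection{The Rusanov flux}\label{sec:rus}

We use the discrete Fourier transform, normalized so that a grid function is the sum of its $h^{-d}$ modes. Fix a mode $k$. The symbol of $S$ is the polynomial
\[
 s(\xi)=\alpha-i\dt\,\kappa\cdot\xi,\qquad\alpha=1-\eps\dt\,\mu,\qquad\kappa_i=\frac{\sin hk_i}{h},\qquad\mu=\frac2{h^2}\sum_{i=1}^d(1-\cos hk_i).
\]
Here $|\kappa|^2\le\mu$ and $0\le\alpha\le1$. For $\xi\in B$ we have $c_j\ge0$ and $c_0\ge1/2$, so
\begin{equation}\label{eq:damp}
 1-|s|^2=\sum_{j,j'}c_jc_{j'}\big(1-\cos(hk\cdot(j-j'))\big)\ge2c_0\sum_{j\ne0}c_j\big(1-\cos(hk\cdot j)\big)\ge\eps\dt\,\mu .
\end{equation}
With $H^l=\one_{B^c}G(u^l)$, the scheme gives
\begin{equation}\label{eq:rec}
 \widehat D^{l+1}(\chi)=\beta\widehat D^l(s\chi)+(1-\beta)\widehat H^l(s\chi),\qquad\chi\in\cP_{N-1}.
\end{equation}
Both $H^l$ and $D^0=\sigma^0-\one_Bg_0$ vanish on $B$ and are bounded by $Ce^{-b|\xi|^2}$. Since $S$ preserves integrals in $x$, the number $\int M^l(\chi')dx$ is a convex combination of $\int\la\chi',\sigma^0\ra dx$ and the numbers $\int\la\chi',G(u^j)\ra dx$ with $j<l$. Hence the final bound in \eqref{eq:star} holds for $\widehat D^l$, $l\le p$.

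Let $q$ be the largest integer with $q\le p$ and $q\dt\sqrt\mu\le\gamma\sqrt N$. Define
\[
 \Theta_l=\sum_{j<m}\binom lj\alpha^{l-j}(-i\dt\,\kappa\cdot\xi)^j,\qquad r_l=\binom l{m-1}\alpha^{l-m+1}(-i\dt\,\kappa\cdot\xi)^m ,
\]
where terms with a vanishing binomial coefficient are omitted. Then $\Theta_0=1$ and $s\Theta_l=\Theta_{l+1}+r_l$. Iterating \eqref{eq:rec}, we obtain
\begin{equation}\label{eq:duhd}
 \widehat D^p(\vp)=\beta^q\widehat D^{p-q}(\vp\Theta_q)+\sum_{l<q}\beta^{l+1}\widehat D^{p-l-1}(\vp r_l)+\sum_{l<q}(1-\beta)\beta^l\widehat H^{p-l-1}\big(\vp(\Theta_{l+1}+r_l)\big).
\end{equation}
We have $|r_l|\le\binom l{m-1}(\dt\sqrt\mu|\xi|)^m$, and the sum of these majorants over $l<q$ is
\[
 \binom qm(\dt\sqrt\mu|\xi|)^m\le\frac{(\gamma\sqrt N|\xi|)^m}{m!}.
\]
For $\xi\notin B$ we have $|\xi|\ge R_0$, so for $l\le q$
\[
 |\Theta_l|\le\sum_{j<m}\frac{(\gamma\sqrt N|\xi|)^j}{j!}\le\Big(\frac{|\xi|}{R_0}\Big)^me^{\gamma\sqrt NR_0}=e^{N/4}\Big(\frac{|\xi|}{R_0}\Big)^m .
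\]
By \eqref{eq:star} and \eqref{eq:Z}, both sums in \eqref{eq:duhd} are at most $C_\vp e^{-N/4}$. If $q=p$, the same is true of the first term, because $D^0$ vanishes on $B$.

Let $q<p$. On $B$ we use $\Theta_q=s^q-\sum_{l<q}s^{q-1-l}r_l$ and \eqref{eq:damp}. With the above bound outside $B$, this gives $|\Theta_q|\le e^{-q\eps\dt\mu/2}+Z$ on $\R^d$. Moreover $(q+1)\dt\sqrt\mu>\gamma\sqrt N$ and $(q+1)\dt\le T$, whence
\[
 q\eps\dt\,\mu\ge\gamma^2\eps N/T-1 .
\]
So the first term is at most $C_\vp e^{-c\eps N}$. Summing over $k$ proves Proposition \ref{prop:keyd} in case (R).

\subsection{The kinetic upwind flux}

Now the symbol is not a polynomial, and we smooth in velocity instead. Let $\Gamma$ be the centered Gaussian density on $\R^d$ with covariance $\delta^2I$, where $\delta=\Lambda(N^{-1}\log N)^{1/2}$. The constant $\Lambda\ge1$ will be chosen according to $\vp$, and in this subsection $C$ may depend on $\vp$. The claim is trivial for bounded $N$, so we may assume $\delta\le1$. Note that $\delta/h\le\Lambda$.

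We extend $c_j$ to $\R^d$ by composing it with the nearest-point projection onto $B$. The extended $c_j$ are nonnegative, sum to $1$, and have Lipschitz constants at most $C\dt/h$. So $S$ is a contraction for the norm
\[
 \tn z=\int_{\R^d}(1+|\xi|^2)^\ell\sup_x|z(x,\xi)|\,d\xi,\qquad\ell=\deg\vp .
\]
Convolutions are taken in $\xi$. Since $|\xi|\Gamma\le C\delta\,\Gamma*\Gamma$, every nonnegative measure $\sigma(x,d\xi)$ satisfies
\[
 |\Gamma*(S\sigma)-S(\Gamma*\sigma)|(x,\xi)\le C\frac{\dt}h\sup_{x'}\int|\xi-\xi'|\Gamma(\xi-\xi')\,\sigma(x',d\xi')\le C\frac{\dt\,\delta}h\Big(\Gamma*\sup_{x'}(\Gamma*\sigma)\Big)(\xi).
\]
Therefore
\begin{equation}\label{eq:comm}
 \tn{\Gamma*(S\sigma)-S(\Gamma*\sigma)}\le C\frac{\dt\,\delta}{h}\tn{\Gamma*\sigma}.
\end{equation}

For $l<p$, consider the signed measure $\nu^l=f^l-\beta\sigma^l-(1-\beta)G(u^l)$. It annihilates $\cP_N$ in each cell. As $u^l\in\cK'$, its variation is bounded by a measure on $B$ of mass $C$ plus $Ce^{-b|\xi|^2}d\xi$. Hence $\la|\xi|^{N+1},|\nu^l|\ra\le C(C_1\sqrt N)^{N+1}$ with $C_1=C_1(d,b,K)$. By Taylor's formula, the Fourier transform of $\nu^l$ in $\xi$ is at most $Ce^{-N}$ at frequencies below $c\sqrt N$. It is at most $C$ at all frequencies. It follows that
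\[
 |\Gamma*\nu^l|\le C\delta^{-d}e^{-c\delta^2N}\quad\text{on }\R^d,\qquad|\Gamma*\nu^l|\le C\delta^{-d}e^{-c|\xi|^2}\quad\text{for }|\xi|\ge2\sqrt dR ,
\]
where the second bound comes directly from the variation, and $c$ does not depend on $\Lambda$. For large $\Lambda$ we conclude that
\begin{equation}\label{eq:defect}
 \tn{\Gamma*\nu^l}\le CN^{\ell+d}\big(N^{-c\Lambda^2}+e^{-cN}\big)\le CN^{-3}\le C\dt\,\delta/h .
\end{equation}

Define $\tilde w^0=\sigma^0$, $v^l=\beta\tilde w^l+(1-\beta)G(u^l)$ and $\tilde w^{l+1}=Sv^l$. These functions are bounded by $Ce^{-b|\xi|^2}$, and $\one_B\tilde w^l=\Phi[u](l\dt)$. The functions $y^l=\Gamma*(\sigma^l-\tilde w^l)$ satisfy
\[
 y^0=0,\qquad y^{l+1}=\Gamma*S(f^l-v^l),\qquad\Gamma*(f^l-v^l)=\beta y^l+\Gamma*\nu^l .
\]
In particular $\tn{\Gamma*f^l}\le\tn{y^l}+C$. Applying \eqref{eq:comm} to $f^l$ and to $v^l$, and using \eqref{eq:defect}, we get
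\[
 \tn{y^{l+1}}\le(1+C\dt\,\delta/h)\tn{y^l}+C\dt\,\delta/h ,
\]
and so $\tn{y^p}\le C\delta/h$. Finally, $\vp=\Gamma*\tilde\vp$ for the polynomial $\tilde\vp=e^{-\delta^2\Delta_\xi/2}\vp$, whose coefficients are bounded. Thus
\[
 D^p(\vp)=\la\tilde\vp,y^p\ra+\la\vp,\one_{B^c}\tilde w^p\ra=O(\delta/h)+O(e^{-cN}).
\]
This completes the proof of Proposition \ref{prop:keyd}.

\subsection{A proof of Theorem \ref{thm:sch}}

Denote by $C_\vp\vartheta$ the bound in Proposition \ref{prop:keyd}. In case (R) we have $\vartheta\le h\le\eps N^{-1/2}$ if $cL\ge d+1$. In case (U) we have $\vartheta\le1/L$. In both cases $\vartheta$ is small for large $L$, and $h,\dt,R^{-2}\le2\eps$.

Let $g$ be the solution of Lemma \ref{lem:exist} in the discrete model. Suppose that $u^l\in\cK'$ for $l<p$, so that $M^p$ is defined. By Proposition \ref{prop:keyd} and \eqref{eq:lip}, for $l\le p$,
\[
 \|u^l-u_g(l\dt)\|_{L^\infty}\le C\vartheta+C\dt\sum_{j<l}\|u^j-u_g(j\dt)\|_{L^\infty}.
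\]
The discrete Gronwall lemma gives $\|u^p-u_g(p\dt)\|_{L^\infty}\le C\vartheta\le\eta$ for large $L$. So $u^p\in\cK'$, and by induction the scheme is defined up to time $T$. The same estimates give $\|M^p(\vp)-\la\vp,g(p\dt)\ra\|_{L^\infty}\le C_\vp\vartheta$, and Lemma \ref{lem:cons} finishes the proof. \qed

\subsection{A proof of Proposition \ref{prop:ex}}

In this proof $N$ and $\eps$ are fixed, and the constants may depend on them. Let $F(M)$ be the closed flux. As $B$ is bounded, $|F(M)|\le C|M|$ on $\cC$. We run the scheme (R) with the given closure, $\sigma^0=g_0$, $\dt=h^2/(4d\eps)$ and small $h$. In the relaxation step we replace $G(u)$ by $G(\Pi u)$, where $\Pi$ is the nearest-point projection onto $\cK'$. Then all iterates lie in $\cC$.

In the notation of Section \ref{sec:rus}, the transport step maps $\widehat M$ to $\alpha\widehat M-i\dt\,\kappa\cdot\widehat F$, and
\[
 |\alpha\widehat M-i\dt\,\kappa\cdot\widehat F|^2\le(1-\tfrac12\eps\dt\,\mu)|\widehat M|^2+C\dt\,|\widehat F|^2 .
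\]
Summing over the modes and the steps, we see that the iterates are bounded in $L^\infty_tL^2_x$ and their discrete gradients in $L^2_{t,x}$. So the high modes are uniformly small in $L^2_{t,x}$, while each fixed mode has bounded difference quotients in time. Hence a subsequence converges in $L^2_{t,x}$ as $h\to0$. The limit $M$ has values in $\cC$ and, by the continuity of $F$, solves \eqref{eq:sys} with $G(\Pi u)$ in place of $G(u)$.

Duhamel's formula for the heat equation and the linear growth of $F$ improve $M\in L^\infty_tL^r_x$ to $M\in L^\infty_tL^{r'}_x$ whenever $1/r-1/r'<1/d$. So $M$ is bounded. The modification of the source is inactive as long as $\|u-u_g\|_{L^\infty}\le\eta$. The continuity argument of Section \ref{sec:pfmain} therefore applies and shows that it is inactive on all of $[0,T]$. \qed

\section{Sharpness}\label{sec:sharp}

Both parts of Theorem \ref{thm:sharp} rest on one observation. If $g$ solves the kinetic equation with viscosity $\eps$, and its initial datum has the same moments as $f_0$ up to order $N$ at every $x$, then the moments of $g$ form a realizable solution. Such a change of the distribution may also be made at a later time.

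\subsection{A proof of Theorem \ref{thm:sharp} (i)}

Let $n\in\{N+1,N+2\}$ be even, $a=n^{-1/2}$, and
\[
 \zeta(\xi_1)=\frac1{2^na}\sum_{l=0}^n(-1)^l\binom nl\one_{|\xi_1-(l-n/2)a|<a/2}.
\]
The elementary bound $2^{-n}\binom n{n/2+j}\le Cn^{-1/2}e^{-j^2/n}$ gives $|\zeta|\le Ce^{-\xi_1^2/2}$. The function $\zeta$ is even, with Fourier transform
\[
 \hat\zeta(y)=\pm\sin^n(ay/2)\,\frac{\sin(ay/2)}{ay/2}.
\]
So its moments of order less than $n$ vanish. Choose $k\in2\pi\mathbb Z$ with $|k-\pi\sqrt n/T|\le\pi$. Then $akT/2=\pi/2+O(n^{-1/2})$, and $|\hat\zeta(kT)|\ge c$ for large $N$.

With a small absolute constant $c_1>0$, the datum
\[
 \tilde f_0=f_0\big(1+c_1\zeta(\xi_1)e^{\xi_1^2/2}\cos kx_1\big)
\]
lies between $f_0/2$ and $3f_0/2$ and has the moments of $f_0$ up to order $N$. Let $g$ be the solution of Lemma \ref{lem:exist} in the continuous model with this datum. With $u_0=\la\psi,f_0\ra$ we have
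\[
 u_g-u_0=r+\la\psi,\Phi[u_g]-\Phi[u_0]\ra,\qquad r(t)=e^{-t/\tau}\la\psi,P_t(\tilde f_0-f_0)\ra .
\]
Here $\|r(t)\|_{L^\infty}\le C\sum_{j\le2}|\hat\zeta^{(j)}(kt)|$. The Cauchy--Schwarz inequality and Plancherel's theorem give $\int_0^T\|r\|_{L^\infty}dt\le Ck^{-1/2}$. By \eqref{eq:lip} and Gronwall's lemma,
\[
 \|u_g(T)-u_0-r(T)\|_{L^\infty}\le CN^{-1/4}.
\]
The first component of $r(T)$ is $c_1(2\pi)^{-1/2}e^{-T/\tau-\eps k^2T}\hat\zeta(kT)\cos kx_1$. Its $L^1$ norm is at least $ce^{-C\eps N}$, which proves the claim. \qed

\subsection{A proof of Theorem \ref{thm:sharp} (ii)}

The idea is to split the gas into thin beams that almost never meet, so that collisions have almost no effect.

Let $f_0$ be the density of a sum of independent random variables that are uniform on $[-2^{-j-1},2^{-j-1}]$, $j\ge1$. It is smooth, supported in $[-\frac12,\frac12]$ and positive near $0$. Its fourth cumulant is a negative number $-c_2$. The solution of \eqref{eq:bgk} therefore satisfies
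\begin{equation}\label{eq:true}
 \la\xi^4,f(t)\ra=\la\xi^4,f_0\ra+c_2(1-e^{-t/\tau}).
\end{equation}

Let $a=2^{-N-1}$. The Fourier transform $\prod_{j\ge1}\sin(2^{-j-1}y)/(2^{-j-1}y)$ of $f_0$ vanishes to order at least $N+1$ at the nonzero points of $(2\pi/a)\mathbb Z$. Let $p_\alpha$ be the $1$-periodic function equal to $\alpha^{-1}\one_{|s|\le\alpha/2}$ on $[-\frac12,\frac12]$. Expanding it in a Fourier series, we see that $f_0(\xi)p_\alpha(\xi/a+s)$ has the same moments as $f_0$ up to order $N$, for all $s$ and all $\alpha\in(0,1)$.

Put $k=a^{-2}$, $\alpha=a^3$ and $\alpha'=\alpha a/(1+T)$. Let $g$ solve the BGK equation for $0\le t\le a$ with the datum
\[
 \alpha f_0(\xi)+(1-\alpha)f_0(\xi)p_\alpha(\xi/a+kx).
\]
At time $a$, the second summand contributes the term $(1-\alpha)e^{-a/\tau}f_0(\xi)p_\alpha(kx)$ to the mild formula for $g$. We multiply this term by $p_{\alpha'}(\xi/a)$, which does not change the moments up to order $N$, and continue with the BGK equation. Both data satisfy \eqref{eq:H} with some $A$ depending on $N$. So $g$ exists, and its moments form a realizable solution $M$. For $t>a$,
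\[
 g=g^\flat+r,\qquad g^\flat=(1-\alpha)e^{-t/\tau}f_0(\xi)\,p_{\alpha'}(\xi/a)\,p_\alpha\big(k(x-\xi(t-a))\big),
\]
where $r\ge0$ consists of $\alpha e^{-t/\tau}f_0$ and the Duhamel integral of the Maxwellians over $(0,t)$.

By Jensen's inequality, $\la|\xi-v|^j,G(u_g)\ra\le C\la|\xi-v|^j,g\ra$ for $j=3,4$ and $v\in\R$. Taking $j=4$ and $v=0$, we obtain, with $C$ independent of $N$,
\begin{equation}\label{eq:fourth}
 \int\la1+\xi^4,g\ra\,dx\le C,\qquad\int\la1+\xi^4,r\ra\,dx\le C(\alpha+t).
\end{equation}
Since $G(u_g)-g$ annihilates $\cP_2$, we also have
\begin{equation}\label{eq:src}
 |\la\xi^4,G(u_g)-g\ra|\le C\la|\xi-v|^3+|\xi-v|^4,g\ra\qquad\text{for all }|v|\le1 .
\end{equation}

The function $g^\flat$ is a sum of at most $C/a$ beams. The velocities in the $l$th beam are within $\alpha'a/2$ of $la\in[-1,1]$. As $k\alpha'aT\le\alpha$, two beams $l\ne l'$ can be present at the same point $x$ only if $k(l-l')a(t-a)$ is within $2\alpha$ of an integer. For each pair, these times have measure at most $C\alpha$. So the set of times at which some beams overlap has measure at most $C\alpha/a^2=Ca$.

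At every other time $t>a$ we apply \eqref{eq:src} at each $x$, with $v=la$ if the $l$th beam is present and $v=0$ if there is none. With \eqref{eq:fourth} this gives
\[
 \Big|\frac d{dt}\int M(t)(\xi^4)\,dx\Big|\le C(\alpha'+\alpha+t)\le C(a+t).
\]
At the remaining times the derivative is bounded by $C$. Hence $|\int M(t)(\xi^4)dx-\la\xi^4,f_0\ra|\le C(t^2+a)$. Comparison with \eqref{eq:true} completes the proof. \qed

\section{Specific closures}\label{sec:ex}

Theorems \ref{thm:main} and \ref{thm:inv} apply as they stand to the solutions of any closure based on a nonnegative ansatz. For Theorem \ref{thm:sch} and Proposition \ref{prop:ex}, the closure must be $B$-realizable. We now explain what this means for the usual methods. The condition on the initial moments in Proposition \ref{prop:ex} holds for local Maxwellians, by the Gauss--Hermite rule, and for data with bounded velocity support.

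For $d=1$ we use two classical facts \cite[Chapters 9 and 10]{Sch}. The nodes of a Gauss quadrature lie in every closed interval that supports a representing measure. A vector on the boundary of $\cC$ has exactly one representing measure on $B$. On that boundary the closure is therefore forced, and by weak compactness every $B$-realizable closure is continuous at the boundary points.

\begin{example}[QMOM]
Here $N=2n-1$ and $f^p$ is the Gauss quadrature with $n$ nodes. By the first fact it is automatically supported in $B$. The closure is continuous in the interior of $\cC$. Hence Theorem \ref{thm:sch} and Proposition \ref{prop:ex} apply to the QMOM without any modification, although its inviscid system is not strongly hyperbolic \cite{HLY}.
\end{example}

\begin{example}[HyQMOM]\label{ex:hyq}
Let $N=2n$ and let $M$ be in the interior of $\cC$. The monic orthogonal polynomials of $M$ satisfy $Q_{j+1}=(\xi-a_j)Q_j-b_jQ_{j-1}$. The moments determine $a_0,\dots,a_{n-1}$ and $b_1,\dots,b_n$, and a closure is equivalent to a choice of $a_n$. The associated Gauss quadrature has the zeros of $Q_{n+1}$ as nodes. The HyQMOM takes $a_n=\frac1n\sum_{j<n}a_j$ \cite{FL}.

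The zeros of $Q_n$ lie in $(-R,R)$ and interlace those of $Q_{n+1}$. So the nodes lie in $B$ if and only if
\[
 a_-\le a_n\le a_+,\qquad a_\pm=\pm R-b_n\frac{Q_{n-1}(\pm R)}{Q_n(\pm R)}.
\]
This interval is not empty, since any representing measure on $B$ provides a point in it. Clipping $a_n$ to $[a_-,a_+]$ gives an explicit continuous closure to which Theorem \ref{thm:sch} and Proposition \ref{prop:ex} apply. The clipping is inactive exactly when the HyQMOM nodes satisfy the CFL bound $|\xi|\le R$. As long as they do, Theorem \ref{thm:sch} is a statement about the unmodified method.
\end{example}

\begin{example}[EQMOM]
The ansatz $\sum_{i=1}^nw_i\sigma^{-1}\mathsf K((\xi-u_i)/\sigma)$ is nonnegative for every kernel $\mathsf K\ge0$. So Theorems \ref{thm:main} and \ref{thm:inv} hold, with $N=2n$, for all kernels considered in \cite{ZHY} and with the same constants. This includes the kernels for which the two-node system loses hyperbolicity or structural stability. In the schemes, the closing moment defines $a_n$, which is clipped as in Example \ref{ex:hyq}. Where the moments lie outside the range of the ansatz, any value in $[a_-,a_+]$ may be used.
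\end{example}

\begin{example}[Several dimensions]
Every $B$-realizable vector has a positive quadrature in $B$ with at most $\dim\cP_N$ nodes \cite[Chapter 1]{Sch}. Any rule that selects one gives a convergent scheme, and the rule need not be continuous. The same holds for nonnegative reconstructions on a velocity grid in $B$, such as those in \cite{OHT}, as long as they match the moments up to order $N$.
\end{example}

\section{Conclusions}\label{sec:con}

We have shown that realizability, together with a small viscosity, makes moment methods converge to the nonlinear BGK equation for large and rough data in any dimension. The necessary viscosity is of size $1/N$, up to a logarithm (Theorems \ref{thm:main} and \ref{thm:sharp}). The numerical viscosity of standard schemes provides it under explicit mesh conditions (Theorem \ref{thm:sch}). In this regime the choice of closure has a negligible influence on the low moments. The structural properties studied in \cite{HLY,ZHY,ZCHY} remain important at low order and on meshes finer than our conditions allow.

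Without viscosity, and for hydrodynamic fields in a compact subset of $\cU$, the only obstacle to convergence is an oscillation of these fields below the scale $N^{-1/2}$ (Theorem \ref{thm:inv}). Whether the structure of a particular closure excludes such oscillations is left open. So are estimates that are uniform as $\tau\to0$, and the extension to the Boltzmann collision operator.

\begin{thebibliography}{99}

\bibitem{BGK} P.~L. Bhatnagar, E.~P. Gross and M.~Krook, A model for collision processes in gases. I, \emph{Phys. Rev.} 94 (1954), 511--525.

\bibitem{BBJ} Y.~Bourgault, D.~Broizat and P.-E. Jabin, Convergence rate for the method of moments with linear closure relations, arXiv:1206.4831.

\bibitem{CT} Z.~Cai and M.~Torrilhon, On the Holway--Weiss debate: convergence of the Grad-moment-expansion in kinetic gas theory, arXiv:1909.06157.

\bibitem{CFM} C.~Chalons, R.~O. Fox and M.~Massot, A multi-Gaussian quadrature method of moments for gas-particle flows in a LES framework, \emph{Proceedings of the Summer Program}, Center for Turbulence Research, Stanford, 2010.

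\bibitem{FHW} C.~Fan, Q.~Huang and K.~Wu, Provably realizability-preserving finite volume method for quadrature-based moment models of kinetic equations, arXiv:2510.18380.

\bibitem{FL} R.~O. Fox and F.~Laurent, Hyperbolic quadrature method of moments for the one-dimensional kinetic equation, \emph{SIAM J. Appl. Math.} 82 (2022), 750--771.

\bibitem{GOM} R.~W. Gould, T.~M. O'Neil and J.~H. Malmberg, Plasma wave echo, \emph{Phys. Rev. Lett.} 19 (1967), 219--222.

\bibitem{Grad} H.~Grad, On the kinetic theory of rarefied gases, \emph{Comm. Pure Appl. Math.} 2 (1949), 331--407.

\bibitem{HLY} Q.~Huang, S.~Li and W.-A. Yong, Stability analysis of quadrature-based moment methods for kinetic equations, \emph{SIAM J. Appl. Math.} 80 (2020), 206--231.

\bibitem{LF} F.~Laurent and R.~O. Fox, Evaluation of the 1-D hyperbolic quadrature method of moments for non-equilibrium flows, \emph{ESAIM Proc. Surveys} 76 (2024), 52--67.

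\bibitem{McGraw} R.~McGraw, Description of aerosol dynamics by the quadrature method of moments, \emph{Aerosol Sci. Technol.} 27 (1997), 255--265.

\bibitem{OHT} G.~Oblapenko, M.~Herty and M.~Torrilhon, Sparse entropic quadrature for moment equations, arXiv:2609.29843.

\bibitem{PP} B.~Perthame and M.~Pulvirenti, Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model, \emph{Arch. Rational Mech. Anal.} 125 (1993), 289--295.

\bibitem{RY} G.~Russo and S.-B. Yun, Convergence of a semi-Lagrangian scheme for the ellipsoidal BGK model of the Boltzmann equation, arXiv:1712.07617.

\bibitem{SGT} N.~Sarna, J.~Giesselmann and M.~Torrilhon, Convergence analysis of the Grad's Hermite approximation to the Boltzmann equation, arXiv:1809.08213.

\bibitem{SZ} C.~Schmeiser and A.~Zwirchmayr, Convergence of moment methods for linear kinetic equations, \emph{SIAM J. Numer. Anal.} 36 (1998), 74--88.

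\bibitem{Sch} K.~Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem{SF} G.~Strang and G.~Fix, A Fourier analysis of the finite element variational method, in \emph{Constructive Aspects of Functional Analysis}, Cremonese, Rome, 1973.

\bibitem{Tadmor} E.~Tadmor, Convergence of spectral methods for nonlinear conservation laws, \emph{SIAM J. Numer. Anal.} 26 (1989), 30--44.

\bibitem{Yong} W.-A. Yong, Singular perturbations of first-order hyperbolic systems with stiff source terms, \emph{J. Differential Equations} 155 (1999), 89--132.

\bibitem{YLF} C.~Yuan, F.~Laurent and R.~O. Fox, An extended quadrature method of moments for population balance equations, \emph{J. Aerosol Sci.} 51 (2012), 1--23.

\bibitem{ZCHY} R.~Zhang, Y.~Chen, Q.~Huang and W.-A. Yong, Dissipativeness of the hyperbolic quadrature method of moments for kinetic equations, arXiv:2406.13931.

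\bibitem{ZHY} R.~Zhang, Q.~Huang and W.-A. Yong, Stability analysis of an extended quadrature method of moments for kinetic equations, arXiv:2306.07945.

\end{thebibliography}

\end{document}
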